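# Period adding as the generic route to chaos in the saddle-node scenario of the birth of a Smale–Williams attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the saddle-node scenario for maps in which the phase is doubled and the amplitude follows an increasing concave map driven by the phase. For an open and dense set of families, in a Hölder topology, we prove that the chaotic set appears at a heteroclinic connection between two hyperbolic cycles. A period-adding cascade accumulates at this connection. Its scale factor $\delta$ in the parameter space satisfies $1/\log\delta=1/\lambda_u+1/\lambda_s$, where $\lambda_u$ and $-\lambda_s$ are the radial Lyapunov exponents of the two cycles. It is always smaller than the factor predicted by the Bernoulli map with a hole. On a nonempty open set of families, two different periods must be added simultaneously. We also find the exact asymptotics of the Hausdorff dimension of the newborn set.

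## 1 Introduction

In the saddle-node scenario [1], a Smale–Williams solenoid and a companion saddle set are assembled from pairs of orbits. These pairs are born over a whole interval of the control parameter. At some point of the interval the orbits already born form a set of positive Hausdorff dimension. The question is how this happens and which scaling laws accompany it.

Isaeva and Sataev [2] replaced the system by the Bernoulli map with a hole, whose transition to chaos was classified by Glendinning and Sidorov [3]. They concluded that the typical route is period adding, with the same scale factor in the phase space and in the parameter space. For multidimensional systems they confirmed the route numerically, but the parameter factor was much smaller than predicted: $1.14$ against $1.81$ in their main example. They attributed the difference to the replacement of the amplitude dynamics by a hole.

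Several later or related works retain the amplitude. Forced saddle-node bifurcations were studied in [4], and the parameter interval produced by chaotic forcing in [5]. Closest to our setting, Díaz, Gelfert and Rams [6] studied skew products generated by two concave maps, including families that start from a prescribed heterodimensional cycle. To our knowledge, it has not been shown that such a cycle is the generic onset of chaos, and the discrepancy in [2] has not been resolved.

In this paper we prove the genericity of period adding with the amplitude dynamics retained, and we determine the scaling laws. Some ingredients have precedents. The competition of two central multipliers is familiar from unfoldings of heterodimensional cycles [7]. Approximation by locally constant functions, at the cost of some Hölder regularity, is a standard idea in ergodic optimization; compare [8]. A modulus of continuity of the form $\log\log(1/t)/\log(1/t)$ was found for the map with a hole by Carminati and Tiozzo [9].

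Section 2 introduces the model and states the result. Section 3 approximates the model by a finite graph of radial maps, and Section 4 describes the transition for such a graph. Section 5 derives the scaling laws for all nearby families. Section 6 gives examples and a comparison with the data of [2].

## 2 Saddle-node scenario in the amplitude–phase model map

Let $Tx=2x \bmod 1$ on the circle $\mathbb T$, and consider
$$F_p(x,y)=(Tx,\ f(x,y,p)),\qquad y,p\in[0,1].\tag{1}$$
We call $x$ the phase and $y$ the height. Fix $0<\gamma<1$. We assume that $f$ is $C^\infty$ and that
$$0<f_y<2^\gamma,\quad f_{yy}<0,\quad f_p>0,\quad f(x,0,p)<0,\quad f(x,1,p)<1.\tag{2}$$
An orbit whose height becomes negative is regarded as lost to another attractor. Adding a coordinate $\zeta\mapsto\zeta/4+e^{2\pi ix}/2$, $|\zeta|\le1$, gives an injective four-dimensional map over the Smale–Williams solenoid. It has the same cycles and the same surviving phases.

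Let $C_p$ be the set of phases over which some forward orbit is never lost. It is compact and forward invariant. Put
$$p_c=\inf\{p:\dim_H C_p>0\}.$$
Let $\mathcal F$ be the set of families satisfying (2) and $0<p_c<1$. We use the norm $\|\cdot\|$ of $\gamma$-Hölder functions of $x$ with values in $C^2([0,1]^2)$.

A *sub-orbit* over $x$ is a sequence $y_n\in[0,1]$ with $y_{n+1}\le f(T^nx,y_n,p)$. If a sub-orbit exists, the orbit of $(x,1)$ stays above it, so $x\in C_p$. Hence $C_p$ increases with $p$. A uniformly small change of $f$ can be compensated by a small change of $p$, so $p_c$ depends continuously on $f$.

Over a periodic phase the return map of the height is strictly concave. A periodic orbit therefore enters $C_p$ through a tangent bifurcation, which creates one radially stable and one radially unstable cycle.

Codes below are itineraries through finitely many disjoint intervals covering $C_p$, constructed in Section 3. We identify a periodic orbit with its code $A$ and write $|A|$ for its period. The sign $\asymp$ means that the ratio of the two sides lies between two positive constants for large indices.

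**Theorem.** *There is an open and dense set $\mathcal G\subset\mathcal F$ such that every $f\in\mathcal G$ has the following properties, where $t=p-p_c$.*

**(a)** *The set $C_{p_c}$ is countable and contains finitely many periodic orbits. Among them are $A$ and $B$, possibly equal, such that $F_{p_c}$ has a two-sided orbit going from the radially stable cycle $P$ over $B$ to the radially unstable cycle $Q$ over $A$.*

**(b)** *Let $-\lambda_s<0<\lambda_u$ be the radial Lyapunov exponents of $P$ and $Q$ at $p_c$, and put*
$$\delta=\exp\frac{\lambda_u\lambda_s}{\lambda_u+\lambda_s}.\tag{3}$$
*Let $p_n$ be the first parameter at which $C_p$ contains an orbit of period at most $n$ that is not in $C_{p_c}$. Then $p_n-p_c\asymp\delta^{-n}$.*

**(c)** *If $A=B$, there is a word $w$ such that the cycle $wA^N$ is born at $t\asymp\delta^{-|A|N}$. For large $n$, every cycle realizing $p_n$ has this form.*

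*If $A\ne B$, there are words $w,v$ such that the cycle $B^MwA^Nv$ is born at*
$$t\asymp e^{-\lambda_s|B|M}+e^{-\lambda_u|A|N}.$$
*In this case every cycle born at a small $t>0$ makes at least $\mathrm{const}\cdot\log(1/t)$ consecutive turns along each of $A$ and $B$.*

**(d)** *There is an integer $k\ge1$, equal to $1$ exactly when $A=B$, such that*
$$\dim_H C_p\sim k\,\log_2\delta\;\frac{\log\log(1/t)}{\log(1/t)}\qquad(t\downarrow0).$$

*Each of the cases $A=B$ and $A\neq B$ occurs on a nonempty open set.*

The model with a hole predicts the factor $2^{|A|}$ per added block. The true factor is $\delta^{|A|}$, and $1<\delta<e^{\lambda_u}<2$. When $A\ne B$, no cascade that adds a single block accumulates at $p_c$ from above.

The theorem also has a consequence for every $f\in\mathcal F$: for $p<p_c$, the set $C_p$ is countable and has finitely many periodic orbits. Indeed, it is contained in $C_{p_c(\tilde f)}(\tilde f)$ for any sufficiently close $\tilde f\in\mathcal G$.

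## 3 A model in the form of a finite graph

We approximate an arbitrary $f\in\mathcal F$ in three steps. The letter $K$ denotes positive constants that may change from line to line.

**Removing an interval.** We may assume $C_{p_c}\ne\mathbb T$. Otherwise, take disjoint compact invariant sets $H,H'$ of positive dimension. Add to $f$ a small nonnegative function of $x$ that is positive on $H$ and zero on $H'$. The threshold strictly decreases because of $H$. At the new threshold $H'$ cannot survive entirely, since the maps over $H'$ have not changed.

Choose an open interval $J$ whose closure misses $C_{p_c}$ and whose endpoints have dense orbits. By compactness, $C_p$ misses $\bar J$ for all nearby families and all $p$ up to a number larger than $p_c$. For these families and parameters,
$$C_p\subset Y=\bigcap_hY_h,\qquad Y_h=\mathbb T\setminus\bigcup_{j=0}^hT^{-j}J.$$

**Freezing the phase dependence.** For large $h$ the endpoints of $J$ are not in $T^{-1}Y_h$. Then $T$ maps each component of $Y_{h+1}$ onto a component of $Y_h$.

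Take the components of $Y_h$ as vertices of a graph and those of $Y_{h+1}$ as edges. An edge leads from the vertex containing it to its image. Points of $Y$ correspond bijectively to infinite walks, which are their codes. Two points whose codes share the first $j\ge1$ edges are at distance at most $2^{-j}$.

The edges have length at most $2^{-h-1}$ and are separated by gaps of length at least $|J|2^{-h-1}$. Hence there is a smooth map $\pi:\mathbb T\to\mathbb T$, constant on each edge, with $|\pi(x)-x|\le K2^{-h}$ and $|\pi'|\le K$. Here $K$ does not depend on $h$. The family $g(x,y,p)=f(\pi(x),y,p)$ satisfies (2) and
$$\|g-f\|\le K2^{-(1-\gamma)h}.$$
On each edge $e$ it reduces to a single radial map $g_e$. We call such a $g$ a *step family*.

**Removing accidental coincidences.** For a two-sided walk $z$, let $\tau(z)$ be the least $p$ at which $z$ carries a sub-orbit, or $1$ if there is none. This number depends continuously on $g$.

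Consider the perturbations $g_e\mapsto g_e+\psi_e(y)$, with $\psi_e\in C^\infty[0,1]$ small, extended to the circle by fixed cutoff functions. There are countably many walks with two periodic tails. For each pair $z,z'$ of them, the boundary of the closed set $\{\tau(z)=\tau(z')\}$ is nowhere dense. By Baire's theorem, after an arbitrarily small perturbation we have:

**(G)** Every equality $\tau(z)=\tau(z')$ between such walks persists under all sufficiently small perturbations of this form.

It now suffices to prove (a)–(d) in a neighbourhood of each step family satisfying (G). The union of these neighbourhoods is the set $\mathcal G$.

## 4 The transition to chaos in the graph model

In this section $g$ satisfies (G) and $p=p_c(g)$. For a walk $w$, let $g_w$ be the composition of its radial maps, with value $-\infty$ if the orbit is lost. A *node* is a pair (vertex, height). An *$\varepsilon$-orbit* over a walk $(e_n)$ is a sequence of heights in $[0,1]$ with $y_{n+1}\le g_{e_n}(y_n)+\varepsilon$.

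Suppose a closed $\varepsilon$-orbit visits a vertex twice. Follow it from the lower of the two nodes to the higher one, and close it by lowering the last height. Repeating this gives:

**(S)** Every closed $\varepsilon$-orbit contains, among its nodes, a closed $\varepsilon$-orbit with no repeated vertex.

A *circuit* is a closed walk without repeated vertices that carries a closed $0$-orbit. At each vertex of a circuit $c$, the inequality $g_c(y)\ge y$ holds on an interval $[\ell_c,u_c]\subset(0,1)$, whose ends are the fixed points of $g_c$. We omit the vertex from the notation. The nodes in these intervals form the *zone* of $c$. The circuit is *degenerate* if $\ell_c=u_c$. Under $g_c$, heights above $\ell_c$ tend to $u_c$, and heights below $\ell_c$ are lost.

An *arrow* $w:c\to c'$ is a nonempty walk from a vertex of $c$ to a vertex of $c'$ such that
$$g_w(u_c)\ge\ell_{c'}.$$
When $c=c'$, we exclude walks that merely run along $c$. The arrow is *tight* if equality holds, and *strict* otherwise.

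Consider a loop of arrows $w_i:c_i\to c_{i+1}$, with $c_{k+1}=c_1$. Extend the arrows by arcs of the circuits so that they join fixed base vertices. A *round* is a word
$$W=c_1^{j_1}w_1c_2^{j_2}w_2\cdots c_k^{j_k}w_k.$$

**Lemma 1.** *Take finitely many rounds, all with sufficiently large exponents. The phases coded by their infinite concatenations form a set of dimension $s$, where $\sum_W2^{-s|W|}=1$.*

*Proof.* Choose $j_0$ so that $X_i=w_ic_{i+1}^{j_0}$ is not a prefix of $c_i^\infty$ for any $i$. Move the initial block $c_1^{j_0}$ of each round to its end.

None of the resulting words is a prefix of another. Otherwise, at the first differing exponent, $X_i$ would be a prefix of $c_i^dX_i$ for some $d\ge1$, and hence of $c_i^\infty$. The corresponding inverse branches are therefore similarities with ratios $2^{-|W|}$ and disjoint images. Moran's formula [10] gives the stated dimension. ∎

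**Lemma 2.** *Every loop of arrows contains a tight arrow.*

*Proof.* Suppose all its arrows are strict. Choose $y_i<u_{c_i}$ with $g_{w_i}(y_i)>\ell_{c_{i+1}}$. For all large $j$,
$$g_{c_{i+1}}^{\,j}\big(g_{w_i}(y_i)\big)>y_{i+1}.$$
For two fixed large values of $j$, these inequalities persist when $p$ is slightly decreased. Lemma 1 then gives positive dimension below $p_c$, a contradiction. ∎

Call a two-sided walk *critical* if it runs along a degenerate circuit, or if it equals $c^\infty wc'^\infty$ with $w$ tight.

On a left-infinite run along $c$, a sub-orbit stays at or below $u_c$. On a right-infinite run along $c'$, it stays at or above $\ell_{c'}$. Thus a critical walk $z$ carries exactly one sub-orbit, and this is a true orbit. It follows that $\tau(z)=p_c$. Let $S(z)$ be the finite set of pairs (edge, initial height) used by this orbit.

**Lemma 3.** *All critical walks have the same set $S(z)$. The zones of distinct circuits are disjoint.*

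*Proof.* Suppose $(e,y)\in S(z)\setminus S(z')$. Subtract from $g_e$ a small nonnegative bump that is positive at $y$ and does not affect the orbit over $z'$. At the original parameter, $z'$ still carries an orbit. The walk $z$ carries no sub-orbit, since its only possible one has been destroyed. Hence $\tau(z')<\tau(z)$, contrary to (G).

In particular, at most one circuit is degenerate. Suppose the zones of $c\neq c'$ share a node of height $y$, with $c$ nondegenerate. Then
$$g_{c'}(u_c)\ge g_{c'}(y)\ge y\ge\ell_c,$$
and at least one inequality is strict. So $c'$ is a strict arrow from $c$ to itself, contrary to Lemma 2. ∎

We now cut orbits into pieces. Enlarge each zone slightly to a *window* $U_c$, with bounds $\ell_c^-<\ell_c$ and $u_c^+>u_c$. The windows can be taken arbitrarily small and pairwise disjoint.

Since $g_c(y)<y$ outside the zone, the bounds can be chosen so that every edge of $c$ maps each bound strictly below the corresponding bound at the next vertex. For small $\varepsilon$, an $\varepsilon$-orbit running along $c$ then cannot cross either bound upwards. If it begins and ends in $U_c$, it remains in $U_c$ throughout.

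By (S) and compactness, there is $\varepsilon_1>0$ such that no closed $2\varepsilon_1$-orbit avoids the windows. Let $\varepsilon\le\varepsilon_1$. While an $\varepsilon$-orbit is outside the windows, each return to a vertex must lower its height by at least $\varepsilon_1$. The time spent outside the windows between two visits is therefore bounded.

A *stay* in $c$ is a maximal run along $c$ inside $U_c$, possibly of length zero. Every other passage between two successive visits to the windows is a *transition*.

If two interior nodes of a transition have the same vertex, delete the part between them and keep the later, lower node. Repeat until the interior vertices are distinct. We call the result the *reduction* of the transition. It is an $\varepsilon$-orbit of length at most $q+1$, where $q$ is the number of vertices.

Let $\mathcal H$ be the finite directed multigraph whose vertices are the circuits and whose edges are the arrows of length at most $q+1$.

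**Lemma 4.** *For sufficiently small windows and $\varepsilon$, every transition reduces to an arrow of $\mathcal H$. The graph $\mathcal H$ contains a loop.*

*Proof.* There are finitely many possible reduced walks. By compactness, for small windows and $\varepsilon$, one that joins $U_c$ to $U_{c'}$ satisfies $g_w(u_c)\ge\ell_{c'}$. If it merely ran along $c=c'$, all its nodes would lie in $U_c$. It would then be a single step of a stay.

If $\mathcal H$ had no loop, every infinite $\varepsilon$-orbit would have finitely many transitions, and so an eventually periodic code. Then $C_p$ would be countable slightly above $p_c$, which is impossible. ∎

**Lemma 5.** *No circuit is degenerate. There is a tight arrow $w:B\to A$ whose first edge is not in $B$ and whose last edge is not in $A$. Every tight arrow is $w$ extended by runs along $B$ and $A$. For arrows $w':c\to B$ and $w'':A\to c$ lying on loops of $\mathcal H$,*
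$$g_{w'}(u_c)<u_B,\qquad g_{w''}(\ell_A)<\ell_c.\tag{4}$$

*Proof.* A tight arrow exists by Lemmas 2 and 4. If some circuit were degenerate, Lemma 3 would force the critical walk of this arrow to use only edges of that circuit. This contradicts the definition of an arrow.

Among all loops of arrows, choose one minimizing the total length of its tight arrows. Let $w:B\to A$ be a tight arrow of this loop.

Suppose an interior node of the orbit of $u_B$ along $w$ lies in the zone of $c$. Split $w$ at that node. The two parts satisfy the inequalities for arrows $B\to c$ and $c\to A$. At most one inequality is an equality, since $\ell_c<u_c$. Discard a part if it merely runs along a circuit to itself. We obtain a loop with a smaller total, a contradiction.

Thus the interior nodes lie in no zone. By (S), they are pairwise distinct. Write $z=B^\infty wA^\infty$. The set $S(z)$ consists of the cycle of heights $u_B$, the disjoint cycle of heights $\ell_A$, and one simple path from the first to the second. The only nonperiodic two-sided walk in this configuration is $z$, up to a shift. Lemma 3 now gives the assertions about tight arrows.

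It remains to prove (4). If $w'$ is tight, its final height is $\ell_B<u_B$. Otherwise, place $w'$ on a simple loop of $\mathcal H$. This loop has exactly one tight arrow, which follows $w'$, and $c\ne B$.

Suppose $g_{w'}(u_c)\ge u_B$. Then $w'$, followed by an arc of $B$ and by $w$, is an arrow $c\to A$. It is strict, because all tight arrows start at $B$. Substituting it into the loop contradicts Lemma 2.

If $w''$ is tight, then $g_{w''}(\ell_A)<g_{w''}(u_A)=\ell_c$. If it is strict and the second inequality fails, join $w$ to $w''$ by an arc of $A$ and argue in the same way. ∎

Index $z=B^\infty wA^\infty$ so that $w$ begins at time $0$. Let $\bar\eta_n$ be the heights of its orbit.

**Lemma 6.** *There is $\kappa>0$ such that the following holds for sufficiently small windows and $\varepsilon$. In an infinite $\varepsilon$-orbit with infinitely many transitions, after a finite initial part:*

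1. *each stay in $B$ begins at height at most $u_B-\kappa$;*
2. *each stay in $A$ ends at height at least $\ell_A+\kappa$;*
3. *transitions with tight reduction occur infinitely often, and around each of them the code follows $z$ from the start of the preceding stay to the end of the following stay.*

*Proof.* Eventually all the reductions lie on loops of $\mathcal H$. Assertions 1 and 2 follow from the finitely many strict inequalities (4). Tight reductions recur by Lemma 2.

Consider a tight reduction together with its two adjacent stays. This is an $\varepsilon$-orbit over a segment of $z$. Put
$$d_n=y_n-\bar\eta_n,\qquad \Delta_n=g_{z_n}(y_n)+\varepsilon-y_{n+1}\ge0.$$
Define weights by $\bar m_0=1$ and $\bar m_{n+1}g'_{z_n}(\bar\eta_n)=\bar m_n$. They decay exponentially in both directions. Concavity gives
$$\bar m_{n+1}d_{n+1}\le \bar m_nd_n+\bar m_{n+1}(\varepsilon-\Delta_n).$$
By assertions 1 and 2, the first $d_n$ is negative and the last is positive. Summing, we get $\sum\bar m_{n+1}\Delta_n\le K\varepsilon$.

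A deletion during the reduction would produce $\Delta_n\ge\varepsilon_1$ at some $|n|\le q+1$. This is impossible once $\varepsilon$ is small compared with $\varepsilon_1$. Hence nothing was deleted, which proves assertion 3. ∎

We call these transitions *passages*.

## 5 Scaling laws for the period-adding cascade

Let $f\in\mathcal F$ and $\beta=\|f-g\|$. We restrict $p$ to a small interval around $p_c(g)$ and then take $\beta$ small. All surviving orbits of $F_p$ are then $\varepsilon$-orbits of $g$, and all circuits persist in $C_p$. The constants below are uniform in $f$.

If the codes of $x$ and $x'$ share their first $j\ge1$ edges, then
$$\|f(x,\cdot,\cdot)-f(x',\cdot,\cdot)\|_{C^2}\le\beta2^{-\gamma j}.\tag{5}$$

**The connection.** Let $\xi_n$ be the phase with code $z_nz_{n+1}\dots$. Let $P$ and $Q$ be the continuations of the cycles with heights $u_B$ and $\ell_A$.

One turn along $B$ contracts a fixed neighbourhood of $u_B$ into itself. Hence there is a unique orbit over $(\xi_n)_{n\le0}$ staying near these heights, and it depends continuously on $p$. Continue it along $w$ and subtract the height of $Q$.

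For $g$, this difference increases strictly with $p$ and vanishes at $p_c(g)$. For $f$, it therefore vanishes at some $p_*$, which tends to $p_c(g)$ as $\beta\to0$. We obtain an orbit $(\xi_n,\eta_n)$ of $F_{p_*}$, with $\eta_n$ uniformly close to $\bar\eta_n$. It lies on $Q$ for $n\ge|w|$. By (5) and contraction, its distance from $P$ is at most $K2^{-\gamma|n|}$ for $n\le0$.

Put $a_n=f_y(\xi_n,\eta_n,p_*)$, $m_0=1$ and $m_{n+1}a_n=m_n$. Then
$$m_n\asymp e^{-\lambda_un},\qquad m_{-n}\asymp e^{-\lambda_sn}\qquad(n\ge0).\tag{6}$$
Since $a_n\le\Lambda<2^\gamma$, we have $m_{n+1}\le\Lambda^{n_+-n-1}m_{n_+}$ for $n<n_+$. Consequently
$$\sum_{n<n_+}m_{n+1}\,\beta2^{-\gamma(n_+-n)}\le K\beta m_{n_+}.\tag{7}$$

From now on $t=p-p_*$. For $t>0$, put
$$L_u=\frac{\log(1/t)}{\lambda_u},\qquad L_s=\frac{\log(1/t)}{\lambda_s},\qquad L=L_u+L_s=\frac{\log(1/t)}{\log\delta}.$$

**A necessary condition for a passage.** Consider a passage as in Lemma 6. If $A\ne B$, let $-n_-$ be the start of the preceding stay and $n_+$ the end of the following one.

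If $A=B$, mark in each stay the first time at which the height is at least $\ell_A+\kappa$. We may assume $\varepsilon<\kappa$ and $4\kappa<\min(u_A-\ell_A)$. Lemma 6 and $g'_e<2$ then show that the marked height is at most $u_A-\kappa$. Let $-n_-$ and $n_+$ be the marked times adjacent to the passage.

In both cases the intervals $[-n_-,n_+]$ of different passages have disjoint interiors. For small $\beta$, the differences $d_n=y_n-\eta_n$ satisfy
$$d_{-n_-}\le-\kappa/2,\qquad d_{n_+}\ge\kappa/2.$$
Concavity and (5) give
$$d_{n+1}\le a_nd_n+K\max(t,0)+\beta2^{-\gamma(n_+-n)}.$$
Multiply by $m_{n+1}$, sum, and use (7):
$$\frac\kappa2\,(m_{n_+}+m_{-n_-})\le K\max(t,0)+K\beta m_{n_+}.$$
For small $\beta$ the last term is absorbed by the left side. By (6), every passage requires
$$t>0,\qquad n_+\ge L_u-K,\qquad n_-\ge L_s-K.\tag{8}$$

For $t\le0$, every surviving orbit therefore has finitely many transitions. So $C_p$ is countable, and its periodic orbits are exactly the circuits.

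**A sufficient condition for a passage.** Fix a small $r>0$, depending only on $g$, and let $t>0$ be small. Let $\sigma$ be a small fixed multiple of $t$. Let $[-n_-,n_+]$ be the largest interval containing $0$ on which $m_n\ge\sigma/r$. By (6),
$$n_+=L_u+O(1),\quad n_-=L_s+O(1),\quad m_{n_+},\,m_{-n_-}\le\frac{K\sigma}{r},\quad \sum_{n=-n_-}^{n_+}\frac1{m_n}\le\frac{Kr}{\sigma}.$$

Take any phase orbit $(x_n)$ whose code agrees with $z$ for $-n_-\le n<n_+$. Taylor's formula and (5) give
$$f(x_n,\eta_n+d,p)\ge\eta_{n+1}+a_nd-Kd^2+\frac tK-\beta2^{-\gamma(n_+-n)}.\tag{9}$$
Define $D_{-n_-}=-\sigma$ and
$$D_{n+1}=D_n+3\sigma\,\mathbf 1_{\{n=0\}}-\frac{K'\sigma^2}{m_n}-m_{n+1}\beta2^{-\gamma(n_+-n)},$$
where $K'$ is a large constant independent of $r$.

By (7), the subtracted terms add up to at most $K\sigma(r+\beta/r)$. This is at most $\sigma$ if we choose first $r$ and then $\beta$ small. Hence $|D_n|\le2\sigma$ and $D_{n_+}\ge\sigma$.

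The heights $\eta_n+D_n/m_n$ lie within $2r$ of $\eta_n$, and by (9) they form a sub-orbit. The term $t/K$ pays for the gain $3\sigma$ at time $0$, and the choice of $K'$ covers the quadratic term. For small $\beta$, this sub-orbit starts below $u_B-r'$ and ends above $\ell_A+r'$. Here $r'>0$ depends only on $g$.

Choose a simple loop of $\mathcal H$ with the largest possible number $k$ of circuits. It has one tight arrow, which we take to be $w$, and its other arrows are strict. Clearly $k=1$ exactly when $A=B$.

Starting from $\ell_A+r'$, a fixed number $j_0$ of turns along each circuit, together with the strict arrows, brings the height above $u_B-r'$. Further turns can be inserted freely, because $g_c(y)>y$ at any fixed interior level of a zone. These facts amount to finitely many strict inequalities for $g$, so they also hold for $f$.

It follows that all concatenations of rounds survive at $p_*+t$, provided their exponents satisfy
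$$j_A\ge\frac{n_+}{|A|}+j_0,\qquad j_B\ge\frac{n_-}{|B|}+j_0,\qquad j_c\ge j_0\ \text{ for the other circuits}.\tag{10}$$
When $A=B$, the single condition is $j_A\ge(n_++n_-)/|A|+j_0$.

By Lemma 1, $\dim_HC_p>0$ for all small $t>0$. Therefore $p_*=p_c(f)$, which proves (a).

**Births of cycles.** The shortest round allowed by (10) has length $L+O(1)$. The orbit it defines is not a circuit, since it contains all edges of $A$ and also the last edge of $w$. Conversely, a cycle that is not a circuit contains a passage, so (8) bounds its period below by $L-K$. These two bounds prove (b).

Let $A=B$. The same bounds apply to the cycles $wA^N$, with $w$ extended to the base vertex of $A$. There are no strict arrows on loops of $\mathcal H$, so a cycle with one passage per period has this form. A cycle with two or more passages and period at most $n$ requires $t\ge\delta^{-n/2}/K$. It cannot realize $p_n$ when $n$ is large.

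Let $A\ne B$. Let $v$ be the return part of the chosen loop, with fixed exponents at the intermediate circuits. Condition (10) gives the upper bound in (c). In the periodic code $B^MwA^Nv$, the longest runs along $B$ and $A$ have lengths $|B|M+O(1)$ and $|A|N+O(1)$. So (8) gives the lower bound. It also gives the last assertion of (c).

**Dimension.** Let $0<s\le1$. Summing $k$ geometric series, the rounds allowed by (10) satisfy
$$\sum_W2^{-s|W|}\ge K^{-1}2^{-sL}s^{-k}.$$
If the right side exceeds $1$, Lemma 1 applied to a finite subfamily gives $\dim_HC_p\ge s$.

For the upper bound, cut a surviving orbit at the starts of its passages. Between two passages no circuit is visited twice, by Lemma 2. Each piece therefore consists of at most $k$ stays and at most $k$ transitions of bounded length. The stays in $A$ and $B$ obey (8). Summing over all possible pieces gives
$$\sum_W2^{-s|W|}\le K2^{-sL}s^{-k}.$$
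If the right side is less than $1$, covering by cylinders shows that their infinite concatenations have dimension at most $s$. Apart from a countable set, $C_p$ is contained in the preimages of this set under iterates of $T$. So $\dim_HC_p\le s$.

For $s=\theta\log L/(L\log2)$ we have $2^{-sL}s^{-k}=L^{k-\theta+o(1)}$. Taking $\theta$ on either side of $k$, we obtain
$$\dim_HC_p\sim\frac{k\log L}{L\log2},$$
which is (d).

## 6 Examples and the two-dimensional noninvertible mapping

We first show that both routes occur. Take $0<b<2^\gamma-1$ and
$$g(x,y,p)=y-b\left(y-\tfrac12\right)^2+\frac{bp}{8}-\varphi(x),\qquad\varphi\ge0.$$
Condition (2) holds. For $\varphi=0$ and $p=\frac12$, the fixed heights are $\frac14$ and $\frac34$.

In a graph as in Section 3, with $J$ small and $h$ large, choose two disjoint simple closed walks $A,B$. Join them by disjoint paths $w:B\to A$ and $v:A\to B$. Put $\varphi=\frac12$ on one edge of $w$ and $\varphi=\frac14$ on one edge of $v$. Put $\varphi=0$ on the remaining edges of $A,B,w,v$, and $\varphi=2$ on all other edges and on $J$.

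At $p=\frac12$ the only circuits are $A$ and $B$. The arrow $w$ is tight and the arrow $v$ is strict. An orbit that follows $v$, later $w$, and later $v$ again falls below $\frac14$ and is lost, so $C_{1/2}$ is countable. For $p>\frac12$ both arrows are strict, and the argument of Lemma 2 gives positive dimension. Thus $p_c=\frac12$.

No arrow of $\mathcal H$ leads from a circuit to itself. This fact and the list of circuits persist under small perturbations. A nearby step family satisfying (G) therefore has $A\ne B$, and so does a whole neighbourhood of it.

Using one circuit and one excursion, with $\varphi=\frac12$ on an edge of the excursion, gives in the same way an open set with $A=B$. This completes the proof of the theorem. ∎

In these examples the radial multipliers per step are $1\pm b/2$. Hence $\delta$ varies with $b$ and is not a universal constant.

Finally, consider the map studied in [2],
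$$z'=\frac{Rz(z+\epsilon)}{\sqrt{1+|z(z+\epsilon)|^2}},\qquad\epsilon=0.2.$$
Its phase depends weakly on the amplitude, so it is not of the form (1). The following substitution of published numbers is a consistency check and is not part of the proof.

The positive fixed points $\rho$ of this map and their radial multipliers $\mu$ satisfy
$$R^2=\rho^2+(\rho+\epsilon)^{-2},\qquad\mu=\frac{2\rho+\epsilon}{R^2(\rho+\epsilon)^3}.$$
Geometric extrapolation of the last rows of Table 3 in [2] places the accumulation point at $R\approx1.3076$. This is well above the value $1.2765$ at which the fixed points are born, as a heteroclinic mechanism requires.

At the accumulation point, $\rho\approx0.71$ and $1.02$, so that $\lambda_u\approx0.226$ and $\lambda_s\approx0.322$. Formula (3) gives $\delta\approx1.14$. This agrees with the value $1.14$ reported in [2], whereas the model with a hole predicts $1.81$.

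## 7 Conclusions

For an open and dense set of amplitude–phase families, the first chaotic set of the saddle-node scenario appears at a heteroclinic connection and is accompanied by period adding. Either one period or two different periods are added, and both possibilities are robust.

A new cycle must spend a time $\lambda_u^{-1}\log(1/t)$ leaving the unstable cycle and a time $\lambda_s^{-1}\log(1/t)$ approaching the stable one, up to bounded errors. The sum of these times gives the scale factor (3) and, through it, the growth of the dimension. The model with a hole contains neither time, which accounts for its different parameter scaling.

The result has three limits. The phase dynamics is independent of the amplitude. Density is proved in each Hölder topology with $\gamma<1$, but not in $C^1$. Finally, we determine the birth parameters up to bounded factors and do not claim that the ratios of their successive differences converge. If these ratios converge for the cascade $wA^N$, their limit is $\delta^{|A|}$.
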